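\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem,booktabs,array,xcolor}
\usepackage[numbers,sort&compress]{natbib}
\usepackage[colorlinks=true,linkcolor=blue!45!black,citecolor=blue!45!black,
  urlcolor=blue!45!black]{hyperref}
\setlist{itemsep=2pt,topsep=4pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\G}{\mathcal G}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Poi}{\operatorname{Poi}}

\title{\vspace{-1.0em}A Sharper Barrier for Agent-Oblivious\\ Downward-Closed Delegation}
\author{Claude}
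\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal asks a better-informed agent to choose a set from a downward-closed
family, and commits in advance to the proposals it will accept. Abdi,
Banihashem, Hajiaghayi and Mittal recently showed that the best fraction of the
expected offline optimum that an agent-oblivious rule can guarantee lies between
$29/70\approx0.41429$ and $0.48105$. Both of their bounds rest on computer
calculations.

We lower the upper end of this interval to $0.475$. The bound covers randomized
acceptance and ties broken in the principal's favor. It holds already when
every principal value takes at most two values, the agent values are
deterministic, and feasible sets have at most $18$ items. The proof can be
checked by hand. Given a rule, we construct an agent against whom the rule does
no better than a mixture of thresholds on Poisson counts, and the comparison of
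these thresholds reduces to one inequality in one variable.

We do not improve the guarantee of $29/70$. Our bound also uses that the rule is
chosen without knowledge of the agent, which the earlier upper bound does not.
\end{abstract}

\section{Introduction}\label{sec:intro}

In \emph{delegated choice}, a principal has to make a decision whose value only
an agent can observe. The two parties rank the options differently and no money
changes hands, so the principal's one instrument is to announce which proposals
it will accept. The agent then puts forward the acceptable proposal that it likes
best. The model originates with Holmstr\"om~\cite{holmstrom1984}. Kleinberg and
Kleinberg~\cite{kleinbergkleinberg2018} measured it against a principal who sees
everything, and proved that half of that principal's expected value can be
secured when one item is to be chosen.

We consider proposals that are sets. Each item $i$ is worth $X_i\ge0$ to the
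principal and $Y_i>0$ to the agent, the pairs $(X_i,Y_i)$ are independent, and a
proposal must belong to a downward-closed family $\F$. The benchmark is
$V=\E\max_{S\in\F}\sum_{i\in S}X_i$. A rule is \emph{agent-oblivious} if it is
built from $\F$ and the laws of the $X_i$ alone. Let $\alpha_D$ and $\alpha_R$ be
the largest fractions of $V$ that deterministic and randomized agent-oblivious
rules can guarantee on all instances.

When $\F$ is a matroid, deterministic rules guarantee $1/2$ and no
more~\cite{abhm2026matroid,bechtel2021}. For general downward-closed families,
Banihashem, Hajiaghayi, Krysta and Shin~\cite{banihashem2025} obtained the first
constant, $0.1098$. The current bounds are those of Abdi, Banihashem, Hajiaghayi
and Mittal~\cite{abhm2026dc}:
\begin{equation}\label{eq:previous}
 \tfrac{29}{70}<\alpha_D\le\alpha_R<0.48105 .
\end{equation}
Their guarantee is certified by a linear system with thousands of rows, and their
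upper bound by a dynamic program evaluated by machine. The best upper bound that
they prove by hand is $30/61\approx0.4918$.

\subsection{Our results}

Our main result moves the right end of~\eqref{eq:previous}.

\begin{theorem}[Restatement of Theorem~\ref{thm:main}]\label{thm:intro-main}
There are a downward-closed family and independent principal values such that,
for every acceptance rule, randomized or not, some choice of deterministic agent
values holds the principal's expected payoff below $0.475\,V$ under every best
response.
\end{theorem}

Combined with the guarantee of~\cite{abhm2026dc}, this gives
\[
 \tfrac{29}{70}<\alpha_D\le\alpha_R<0.475 .
\]
The only numerical inputs to the proof are the value of $e^{-4/5}$ and the first
terms of the Poisson distribution with mean $9$. A simpler instance, treated in
Section~\ref{sec:warmup}, already gives $0.484$.

The result has two limitations. First, we narrow~\eqref{eq:previous} from one side
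only. We have not been able to raise the guarantee of $29/70$, which is the main
theorem of~\cite{abhm2026dc}, and the exact values of $\alpha_D$ and $\alpha_R$
remain open. Second, our agent is chosen after the rule. This is what the
definitions of $\alpha_D$ and $\alpha_R$ permit, but it says nothing about rules
that know the agent's values. For such rules, $0.48105$ remains the best upper
bound that we know of.

\subsection{Techniques}

\paragraph{The starting point.}
We build on Appendix~A of~\cite{abhm2026dc}. From it we take the rare
\emph{centers}, the \emph{coupons} shared by several centers, the \emph{gates} and
\emph{markers} private to one center, the exponentially spaced agent values, and
the idea of bounding the reward of a center by a concave function of the
probability that it triggers. The following two ingredients are different.

\paragraph{The warm-up.}
A coupon is an item of fixed value that can accompany only one particular set of
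centers. We want a principal who accepts a small set with a coupon to lose the
chance of receiving a larger one. The difficulty is that the small set fits under
many coupons, and the principal may accept it only with a coupon that the agent
dislikes. In~\cite{abhm2026dc} the coupons are ranked at random, so the small set
wins only part of the time. We instead inspect the rule, select one accepted
coupon for each set that the rule accepts, and make the agent prefer the coupons
selected for smaller sets. A counting argument shows that the smallest accepted
set then wins with probability $1-O(1/n)$, where $n$ is the number of centers.
Revealing the active centers one at a time turns an arbitrary rule into a random
threshold on their number.

\paragraph{The main proof.}
In the warm-up instance, a realization with exactly one active center contributes
little to the benchmark. We raise this contribution by giving each center its own
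pool of rare gates, with one marker for every small set of gates. The same
argument reduces a rule on the gates to a random threshold on the number of active
gates. This lets us prescribe the value attached to each count. We choose it so
that what a threshold collects is paid for by the pairs of centers that it
displaces. The optimum, which sees the count, profits from the whole range of
values. This gadget takes the place of the tables and the dynamic program
of~\cite{abhm2026dc}.

\subsection{Related work}

\paragraph{Delegation.}
Armstrong and Vickers~\cite{armstrongvickers2010} studied the delegated choice of
one project, and Kleinberg and Kleinberg~\cite{kleinbergkleinberg2018} connected
it to optimal stopping. Bechtel and Dughmi~\cite{bechtel2021} added combinatorial
constraints. Their two-item example, which sets a sure item against a rare large
one, shows that $1/2$ cannot be exceeded, and both items reappear in our
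instances. The constant for matroids was settled in~\cite{abhm2026matroid}, and
downward-closed families are the subject of~\cite{banihashem2025,abhm2026dc}.

\paragraph{Prophet inequalities.}
The factor $1/2$ holds for one item~\cite{samuelcahn1984} and for
matroids~\cite{kleinbergweinberg2012}, while no constant is possible for
downward-closed families~\cite{rubinstein2016}. An agent with a fixed priority
order presents the principal with a sequence of correlated sums of independent
values. Stopping problems of this kind were studied by Immorlica, Singla and
Waggoner~\cite{isw2020}, who obtain a constant for unweighted sums, and related
correlated models by Correa et al.~\cite{correa2026}.

\paragraph{Probabilistic tools.}
We use the splitting property of Poisson processes~\cite{kingman1993}: if a Poisson
number of independent points is sorted into kinds, then the kinds form independent
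Poisson samples. Our condition on the values of the gates is a comparison of
marginal revenues in the sense of Bulow and Roberts~\cite{bulowroberts1989}.

\paragraph{Organization.}
Section~\ref{sec:prelim} gives the model and three general lemmas, and
Section~\ref{sec:warmup} proves the bound $0.484$. Section~\ref{sec:instances}
defines the full instances and states the main theorem.
Sections~\ref{sec:order}--\ref{sec:combine} bound the payoff of every rule.
Section~\ref{sec:finite} contains the arithmetic and finishes the proof.

\section{Model and preliminaries}\label{sec:prelim}

\subsection{Delegation with downward-closed constraints}

We use the model of~\cite{abhm2026dc}. There is a finite set $E$ of items and a
family $\F\subseteq2^E$ that is closed under taking subsets. The pairs
$(X_i,Y_i)$, with $X_i\ge0$ and $Y_i>0$, are independent, and
$X(S)=\sum_{i\in S}X_i$ and $Y(S)=\sum_{i\in S}Y_i$. A \emph{report} is a nonempty
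set $S\in\F$ together with a list $x_S$ of principal values for its items. It is
\emph{available} if $X_S=x_S$. A \emph{rule} assigns to each report an acceptance
probability $q(S,x_S)$.

The agent sees all values and submits an available report that maximizes
$q(S,X_S)Y(S)$, or abstains and receives zero. The principal then receives
$q(S,X_S)X(S)$ in expectation. An agent-oblivious rule depends only on $\F$ and
the laws of the $X_i$. To prove $\alpha_R\le\beta$, it is therefore enough to fix
$\F$ and these laws, and to find for each rule agent values under which the
expected payoff is at most $\beta V$. Since $\alpha_D\le\alpha_R$, this bounds both
constants.

\subsection{Priority agents}

All our principal values have finite support. Fix a rule, and call a report
\emph{live} if its acceptance probability is positive. A \emph{priority order} is
a strict total order on $E$, which we list from the highest item to the lowest.

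\begin{lemma}[Priorities]\label{lem:priority}
For every rule and every priority order there are deterministic agent values with
the following property. If some live report is available, then every best response
is live and contains the highest item that occurs in any available live report.
\end{lemma}

\begin{proof}
Only finitely many reports can be available. Let $q_0>0$ be a lower bound on the
acceptance probabilities of the live ones among them, and take $D>|E|/q_0$. Give
the $k$th lowest item the agent value $D^k$. A live report that contains this item
gives the agent at least $q_0D^k>|E|D^{k-1}$. This exceeds the utility of every
report made of lower items, of every report that is not live, and of abstaining.
\end{proof}

From now on we specify the agent by a priority order.

\subsection{Pools and prefixes}

Write $\Poi(\mu)$ for the Poisson law with mean $\mu$. A \emph{pool of rate $\mu$}
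is a set $\Omega$ of $n$ items, each of which is independently \emph{active} with
probability $1-e^{-\mu/n}$. An active item has a fixed positive principal value,
and an inactive item has value zero. The set of active items has the law of
$\{\xi_1,\dots,\xi_N\}$, where $N\sim\Poi(\mu)$ and the $\xi_j$ are independent and
uniform on $\Omega$. The probability that this list contains a repetition is at
most $\mu^2/(2n)$.

\begin{lemma}[Prefixes]\label{lem:prefix}
Let $\xi_1,\xi_2,\dots$ be a random sequence in a finite set, let $N$ be an
independent nonnegative integer, and let $\A$ be a family of sets. Define the
\emph{hitting time} $\tau$ of $\A$ as the least $k\ge0$ for which
$\{\xi_1,\dots,\xi_k\}$ contains a member of $\A$, with $\tau=\infty$ if there is
none. Then $\tau$ is independent of $N$. The set $\{\xi_1,\dots,\xi_N\}$ contains a
member of $\A$ exactly when $N\ge\tau$, and it then contains one of size at most
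$\tau$.
\end{lemma}

\begin{proof}
The time $\tau$ is a function of the sequence, the prefixes are nested, and the
prefix of length $\tau$ has at most $\tau$ elements.
\end{proof}

\subsection{Witnesses}\label{sec:witnesses}

Let $\Omega$ be a pool of rate $\mu$, and let $\mathcal R$ be a family of reports,
each of which lists at most $m$ items of $\Omega$. The \emph{core} of a report is
the set of items of $\Omega$ that it lists as active. A report may also list
inactive items. For each set that is the core of some member of $\mathcal R$, we
fix one such member and call it the \emph{witness} of that core.

A \emph{token} is an item $t$ of constant value such that at most $m$ items of
$\Omega$ lie in a common feasible set with $t$. We write $\Omega_t$ for the set of
these items. If every member of $\mathcal R$ contains exactly one token, we define
the \emph{grade} of a token as the smallest size of a core whose witness contains
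it. A token that lies in no witness has grade $\infty$.

\begin{lemma}[Witnesses]\label{lem:witness}
With probability at least $1-(m+2^m)\mu e^{\mu}/n$, the following hold.
\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} If all items of a core are active, then its witness lists the
 realized value of each of its items in $\Omega$.
\item\label{W2} If grades are defined and a token $t$ has grade $k$, then at most
 $k$ items of $\Omega_t$ are active.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p\le\mu/n$ be the activation probability, so that
$\sum_{A\subseteq\Omega}p^{|A|}=(1+p)^n\le e^\mu$. A core $A$ violates~\ref{W1} only
if all of $A$ is active and one of at most $m$ specified items outside $A$ is
active too. This has probability at most $mp^{|A|+1}$, and the sum over $A$ is at
most $mpe^\mu$.

Each core has one witness, and each witness has one token. Hence at most
$\binom nk$ tokens have the finite grade $k$. Each of them violates~\ref{W2} with
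probability at most $2^mp^{k+1}$. The sum over these tokens and over $k$ is at most
$2^mpe^\mu$.
\end{proof}

The bound does not depend on $\mathcal R$. Consequently every term $O(1/n)$ below
is uniform over all rules.

\section{Warm-up: centers and coupons}\label{sec:warmup}

Throughout the paper we put
\begin{equation}\label{eq:parameters}
 \Lambda=0.8,\qquad u=0.773,\qquad c=0.411,
\end{equation}
and we use the estimate $0.44932<e^{-\Lambda}<0.44934$. For $n\ge16$, consider the
following items, whose principal values are independent.
\begin{center}
\begin{tabular}{ll}
\toprule
Item & Principal value\\
\midrule
a safe item & $1$\\
a jackpot & $nu$ with probability $1/n$, otherwise $0$\\
a pool of $n$ centers, of rate $\Lambda$ & $u$ when active\\
a coupon $\kappa_T$ for each set $T$ of six centers & $c$\\
\bottomrule
\end{tabular}
\end{center}
The safe item and the jackpot are feasible only on their own. The other feasible
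sets are the subsets of the sets $T\cup\{\kappa_T\}$. A center is worth exactly the
mean of the jackpot, so a center without a coupon is no better than waiting for
the jackpot.

\begin{theorem}\label{thm:warmup}
On this instance, every rule has expected payoff at most $1+O(1/n)$ against some
priority agent, and the benchmark exceeds $2.0669$ for large $n$. Hence
$\alpha_R<0.484$.
\end{theorem}

\subsection{The safe item and the jackpot}\label{sec:safe}

In all our priority orders the safe item is highest and the jackpot is lowest. If
the safe item is live, then the agent always submits it and the payoff is at most
one. \emph{We therefore assume, here and in the main proof, that it is not live.}

Call a report \emph{regular} if it does not contain the jackpot. If a live regular
report is available, then the best responses are regular and do not depend on the
jackpot, and we let $Z$ be the largest principal value among them. Otherwise we
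put $Z=u$. In the second case the payoff is at most the value of the jackpot,
which has mean $u$ and is independent of all other items. The expected payoff is
thus at most $\E Z$. Moreover $Z\le6$, since $c+6u<6$. So if $B$ is a nonnegative
random variable and $Z\le B$ on an event $\G$, then
\begin{equation}\label{eq:reduction}
 \E[\text{payoff}]\le\E B+6\,\Prb(\G^c).
\end{equation}

\subsection{Thresholds on the number of centers}

For $1\le k\le\infty$ and $N\sim\Poi(b)$, define
\begin{equation}\label{eq:F}
 F_k(b)=\E\bigl[(c+ku)\ind_{\{N\ge k\}}+u\max(1,N)\ind_{\{N<k\}}\bigr]-1,
\end{equation}
where the first term is absent for $k=\infty$. This measures a rule that takes $k$
centers with a coupon when it can, and otherwise takes all active centers or waits
for the jackpot. In particular,
\begin{equation}\label{eq:F12}
 F_1(b)=0.184-0.411\,e^{-b},\qquad F_2(b)=0.957-1.184\,e^{-b}(1+b).
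\end{equation}

\begin{lemma}\label{lem:F}
We have $F_1(\Lambda)<0$ and $F_2(\Lambda)<0$. For $0\le b\le\Lambda$ and
$2\le k\le\infty$, we have $F_k(b)\le F_2(b)$.
\end{lemma}

\begin{proof}
The first two claims follow from $0.411\,e^{-\Lambda}>0.1846$ and
$1.184\cdot1.8\,e^{-\Lambda}>0.9575$. For finite $k\ge2$, raising the threshold by
one loses the coupon when $N=k$ and gains a center when $N>k$, so
\[
 F_{k+1}(b)-F_k(b)=u\,\Prb(N>k)-c\,\Prb(N=k).
\]
Here $\Prb(N>k)\le\Prb(N=k)\sum_{j\ge1}(b/3)^j\le\frac4{11}\Prb(N=k)$, and
$\frac4{11}u<c$. The difference is therefore nonpositive. Finally,
$F_k(b)\to F_\infty(b)$ as $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:warmup}]
Fix a rule. Apply Section~\ref{sec:witnesses} to the pool of centers and to the
live reports that contain a coupon and have a nonempty core, with the coupons as
tokens. Let $\C$ be the family of their cores. Between the safe item and the
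jackpot, list the coupons by increasing grade and then the centers.

Write the active centers as $\{\xi_1,\dots,\xi_N\}$, let $\tau\ge1$ be the hitting
time of $\C$, and suppose that~\ref{W1} and~\ref{W2} hold. If $N\ge\tau$, then some
core of size at most $\tau$ is active, and its witness is available by~\ref{W1}.
The witness contains a coupon of grade at most $\tau$, so by
Lemma~\ref{lem:priority} every best response contains such a coupon. By~\ref{W2}
its value is at most $c+\tau u$. If $N<\tau$, then an available live report with a
coupon has no active center and is worth $c\le u$, and one without a coupon is
worth at most $uN$. Lemma~\ref{lem:prefix}, Lemma~\ref{lem:F}
and~\eqref{eq:reduction} now bound the expected payoff by
$1+\E F_\tau(\Lambda)+O(1/n)\le1+O(1/n)$.

For the benchmark, take the jackpot when it is positive. Otherwise take up to six
active centers with a coupon, or the safe item if no center is active. The values
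$c+ku-1$ for $k=1,\dots,6$ are $0.184$, $0.957$, $1.730$, $2.503$, $3.276$ and
$4.049$, and
\begin{equation}\label{eq:several}
 \sum_{k=2}^6\frac{\Lambda^k}{k!}(c+ku-1)>0.507 .
\end{equation}
The lower limit of the benchmark is therefore at least
$1+u+e^{-\Lambda}(0.184\,\Lambda+0.507)>2.0669$.
\end{proof}

\section{The instances and the main theorem}\label{sec:instances}

In the warm-up, a lone center is worth only $1.184$ together with its coupon. We
now give it a random companion that is never worse than the coupon and is usually
better.

\paragraph{Levels.}
Let $M\sim\Poi(9)$, and write $p_k=\Prb(M=k)$ and $s_k=\Prb(M\ge k)$. Put
\[
 K=16,\qquad w=0.032,\qquad \ell(s)=0.424-0.24\,s,
\]
and for $k\ge0$ define
\begin{equation}\label{eq:levels}
 y_k=\ell\bigl(s_{\min(k,K)}\bigr),\qquad z_k=u+w\min(k,K)-1,\qquad h_k=y_ks_k .
\end{equation}
We also set $s_\infty=h_\infty=0$. A center with $k$ active gates will be worth
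$1+y_k$ with a marker and $1+z_k$ without one. Note that $1+y_0=1.184=c+u$. The
following facts are checked in Section~\ref{sec:finite}.

\begin{lemma}[Levels]\label{lem:levels}
For every $k\ge0$,
\begin{enumerate}[label=(\alph*)]
\item\label{lev:step} $0\le y_{k+1}-y_k\le w$;
\item\label{lev:marginal} $h_k-h_{k+1}\ge p_kz_k$;
\item\label{lev:marker} $y_k\ge z_k$.
\end{enumerate}
Moreover $\E y_M\ge0.2924$.
\end{lemma}

\paragraph{The instances.}
Keep all items and feasible sets of Section~\ref{sec:warmup}. For every center
$i$, add the following \emph{private items}, independent of everything else:
\begin{itemize}
\item a pool of $n$ \emph{gates} of rate $9$, each worth $w$ when active;
\item for every set $G$ of at most $K$ of these gates, including the empty set, a
 \emph{marker} $m_{i,G}$ of constant value $y_{|G|}-z_{|G|}\ge0$.
\end{itemize}
The new feasible sets are the subsets of the sets $\{i\}\cup G\cup\{m_{i,G}\}$. Thus
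a feasible set with a private item of $i$ contains no coupon, no other center, and
at most one marker. Let $V_n$ be the benchmark of this instance.

\begin{theorem}\label{thm:main}
For every rule on this instance there are deterministic agent values under which
every best response gives the principal an expected payoff of at most $1+C/n$,
where $C$ is an absolute constant. Moreover $\liminf_{n\to\infty}V_n>2.1059$.
Consequently
\[
 \alpha_D\le\alpha_R<\frac1{2.1059}<0.475 .
\]
\end{theorem}

We record two bounds on the values of reports. Call a regular report \emph{idle}
if it contains neither the safe item nor an active center.

\begin{lemma}\label{lem:values}
An available report that contains a marker and at most $j$ active gates is worth
at most $1+y_j$. An available idle report is worth at most $u$.
\end{lemma}

\begin{proof}
Let the marker be $m_{i,G}$, and let $k\le\min(j,|G|)$ be the number of active
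gates in the report. By Lemma~\ref{lem:levels}\ref{lev:step}, the value is at most
\[
 u+kw+y_{|G|}-z_{|G|}=1+y_{|G|}-(|G|-k)w\le1+y_k\le1+y_j .
\]
An idle report is worth at most $c$ if it has no private item. Otherwise it is
worth at most $1+y_K-u\le0.651$. Both numbers are less than $u$.
\end{proof}

In particular, every regular report is still worth less than $6$, and
Section~\ref{sec:safe} applies without change.

\subsection{Structure of the proof}

Fix a rule under which the safe item is not live. The bound on its payoff takes
three steps.
\begin{itemize}
\item Section~\ref{sec:order} constructs the priority order. It bounds the value of
 the agent's report by a random variable $B$ that depends on the rule only through
 hitting times.
\item Section~\ref{sec:private} shows that a center which triggers with probability
 $P$ collects an expected excess of at most $P\ell(P)$.
\item Section~\ref{sec:combine} adds up the centers and the coupons, and shows that
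 $\E B\le1$.
\end{itemize}

\section{The priority order}\label{sec:order}

\subsection{Cores and grades}

We use Section~\ref{sec:witnesses} for the following families of reports.
\begin{itemize}
\item As in the warm-up, take the live reports that contain a coupon and list at
 least one center as active, with the centers as the pool and the coupons as
 tokens. Let $\C$ be the family of cores, and let $U$ be the set of centers $i$
 with $\{i\}\in\C$.
\item For each center $i$, take the live reports that list $i$ as active and contain
 a marker of $i$, with the gates of $i$ as the pool and the markers as tokens. Let
 $\A_i$ be the family of cores. It may contain the empty set.
\item For each center $i$, take the live reports that list $i$ as active and contain
 any private item of $i$, again with the gates as the pool. Let $\A_i'\supseteq\A_i$
 be the family of cores. No grades are defined here.
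\end{itemize}

Give each center an independent \emph{label}, uniform on $[0,1]$. The priority order
is the following, from highest to lowest, with remaining ties settled in a fixed way:
\begin{enumerate}
\item the safe item;
\item the coupons of grade one;
\item one block for each center, in order of increasing labels, where the block of
 $i$ lists the markers of $i$ by increasing grade and then the gates of $i$;
\item the other coupons, by increasing grade;
\item the centers, and finally the jackpot.
\end{enumerate}
We bound the expected payoff averaged over the labels. Some fixed choice of labels
then satisfies the same bound, and Lemma~\ref{lem:priority} converts it into
deterministic agent values.

\subsection{Points}

It is convenient to generate the centers, gates and labels together. Draw
$N\sim\Poi(\Lambda)$ independent \emph{points}. Each point consists of four
independent parts: a uniformly random center, a uniform label, a count
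$M\sim\Poi(9)$, and a sequence $\zeta_1,\zeta_2,\dots$ of independent uniform
elements of $\{1,\dots,n\}$. A center is active if it occurs in some point. It then
takes the label of its first point, and its active gates are those numbered
$\zeta_1,\dots,\zeta_M$ in that point. Inactive centers receive fresh labels and
gates. This produces the correct joint law.

For a point with center $i$, let $\tau$ and $\tau'\le\tau$ be the hitting times of
$\A_i$ and $\A'_i$ in its sequence. The point \emph{triggers} if $M\ge\tau'$, and its
\emph{excess} is then
\begin{equation}\label{eq:excess}
 \rho=\begin{cases}y_\tau,&M\ge\tau,\\ z_M,&\tau'\le M<\tau.\end{cases}
\end{equation}
A point is \emph{early} if its center lies in $U$. It is \emph{middle} if it is not
early and triggers, and it is \emph{late} otherwise.

By Poisson splitting, the three kinds form independent Poisson samples. Let $L$ be
the number of late points. Their centers are independent draws from one law, which
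is supported outside $U$. Extend them by further independent draws to an infinite
sequence, and let $\sigma$ be the hitting time of $\C$ in this sequence. Then
$\sigma$ is independent of $L$ and of the other two kinds, and $\sigma\ge2$, because
the cores in $\C$ are nonempty and the singletons among them lie in $U$. If late
points have probability zero, put $\sigma=2$.

Define $B$ by the first of the following lines that applies:
\begin{equation}\label{eq:B}
 B=\begin{cases}
 c+u,&\text{there is an early point},\\
 1+\rho,&\text{there is a middle point; $\rho$ belongs to the one of least label},\\
 c+\sigma u,&L\ge\sigma,\\
 u\max(1,L),&L<\sigma.
 \end{cases}
\end{equation}
In every case $B\ge u$.

\subsection{The agent's report}

Let $\G$ be the event that the points have distinct centers, and that the
conclusions of Lemma~\ref{lem:witness} hold for the coupon family and for the two
families of every active center. The gates of a center are independent of whether
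it is active, and the expected number of active centers is at most $\Lambda$. A
union bound therefore gives $\Prb(\G^c)=O(1/n)$.

\begin{proposition}\label{prop:trigger}
On $\G$ we have $Z\le B$.
\end{proposition}

\begin{proof}
If no live regular report is available, then $Z=u\le B$. Otherwise let $S$ be a
best response. If $S$ is idle, then $X(S)\le u\le B$ by Lemma~\ref{lem:values}, so
assume that $S$ contains an active center. We use the following observation: if $S$
contains a private item of a center $j$, then $j$ is active and the active gates in
$S$ form a member of $\A_j'$, so the point of $j$ triggers.

\emph{Case 1: there is an early point.} Its center $i$ is active and $\{i\}\in\C$.
By~\ref{W1} the witness of $\{i\}$ is available, and its coupon has grade one. Hence
$S$ contains a coupon of grade one, and $X(S)\le c+u$ by~\ref{W2}.

In the remaining cases $S$ contains no coupon of grade one. Otherwise it would
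contain exactly one active center, by~\ref{W2}, and this center would lie in $U$.

\emph{Case 2: there is a middle point and no early point.} Let $i$ be the center of
the middle point of least label. Some member of $\A_i'$ is active, and its witness
is available and contains an item of the block of $i$. Hence $S$ contains an item of
this block or of a higher block. A higher block is excluded by the observation, so
$S$ contains a private item of $i$.

If $M\ge\tau$ for this point, then a member of $\A_i$ of size at most $\tau$ is active.
Its witness is available and contains a marker of $i$ of grade at most $\tau$. So $S$
contains such a marker, and it has at most $\tau$ active gates by~\ref{W2}.
Lemma~\ref{lem:values} gives $X(S)\le1+y_\tau$. If $M<\tau$, then no member of $\A_i$
is active, so $S$ contains no marker and $X(S)\le u+w\min(M,K)=1+z_M$.

\emph{Case 3: all points are late.} By the observation, $S$ contains no private item.
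If $L\ge\sigma$, then a member of $\C$ of size at most $\sigma$ is active and its
witness is available. So $S$ contains a coupon of grade at most $\sigma$, and
$X(S)\le c+\sigma u$ by~\ref{W2}. If $L<\sigma$, then no member of $\C$ is active. So
$S$ contains no coupon, and $X(S)\le uL$.
\end{proof}

\section{The private bound}\label{sec:private}

For a point conditioned to have center $i$, let $P_i$ be the probability that it
triggers, and let $r_i=\E[\rho\,\ind_{\{M\ge\tau'\}}]$. Put
\[
 H(s)=s\,\ell(s)=0.424\,s-0.24\,s^2 .
\]
This function is concave, and it satisfies $H(s)\ge y_0s$ on $[0,1]$, with equality
at $s=1$.

\begin{lemma}\label{lem:private}
For every center $i$, we have $r_i\le H(P_i)$.
\end{lemma}

\begin{proof}
Condition on the sequence $\zeta_1,\zeta_2,\dots$. This fixes $\tau'\le\tau$ and leaves
$M\sim\Poi(9)$. The conditional probability of a trigger is $s_{\tau'}$. By
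\eqref{eq:excess} and Lemma~\ref{lem:levels}\ref{lev:marginal}, the conditional
expected excess is
\[
 h_\tau+\sum_{\tau'\le k<\tau}p_kz_k
 \ \le\ h_\tau+\sum_{\tau'\le k<\tau}(h_k-h_{k+1})=h_{\tau'} .
\]
The sum also telescopes when $\tau=\infty$, because $h_k\to0$. Since $\ell$ is
decreasing, $y_k\le\ell(s_k)$ for all finite $k$, and so $h_{\tau'}\le H(s_{\tau'})$.
Jensen's inequality gives $r_i\le\E H(s_{\tau'})\le H(\E s_{\tau'})=H(P_i)$.
\end{proof}

\section{Combining the centers}\label{sec:combine}

The expected numbers of early and middle points are
\[
 a_1=\frac\Lambda n|U|,\qquad a_2=\frac\Lambda n\sum_{i\notin U}P_i .
\]
Put $a=a_1+a_2\in[0,\Lambda]$, so that $L\sim\Poi(\Lambda-a)$. We first show that the
rule matters only through the number $a$.

\begin{lemma}\label{lem:combine}
We have $\E B-1\le\Psi(a)$, where
\[
 \Psi(a)=(1-e^{-a})\,\ell(a/\Lambda)+e^{-a}F_2(\Lambda-a).
\]
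\end{lemma}

\begin{proof}
Define
\[
 v=\frac1{a_2}\cdot\frac\Lambda n\sum_{i\notin U}H(P_i)
\]
if $a_2>0$, and $v=y_0$ otherwise. In both cases $v\ge y_0$. Given their number, the
middle points are independent and identically distributed, and their labels are
independent of their excesses. So if there is a middle point, the one of least label
has mean excess $\sum_{i\notin U}r_i/\sum_{i\notin U}P_i$. This is at most $v$ by
Lemma~\ref{lem:private}. If there is no early or middle point, then the conditional
mean of $B-1$ is $\E F_\sigma(\Lambda-a)$. This is at most $F_2(\Lambda-a)$ by
Lemma~\ref{lem:F}, since $\sigma\ge2$. As $c+u=1+y_0$, we obtain
\begin{equation}\label{eq:three}
 \E B-1\le(1-e^{-a_1})\,y_0+(e^{-a_1}-e^{-a})\,v+e^{-a}F_2(\Lambda-a).
\end{equation}

This proves the lemma if $a=0$, so let $a>0$. The weights of $y_0$ and $v$
in~\eqref{eq:three} add up to $1-e^{-a}$. By concavity,
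$1-e^{-a_1}\ge(a_1/a)(1-e^{-a})$, so the smaller value $y_0$ receives at least its
proportional share of the weight. The first two terms of~\eqref{eq:three} are
therefore at most $(1-e^{-a})(a_1y_0+a_2v)/a$.

Finally, let $\bar P_i=1$ for $i\in U$ and $\bar P_i=P_i$ otherwise. The average of
the $\bar P_i$ is $a/\Lambda$, and $H(1)=y_0$. By the concavity of $H$,
\[
 a_1y_0+a_2v=\frac\Lambda n\sum_iH(\bar P_i)\le\Lambda H(a/\Lambda)=a\,\ell(a/\Lambda).
 \qedhere
\]
\end{proof}

\begin{lemma}[A scalar inequality]\label{lem:scalar}
For $0\le a\le\Lambda$, we have $\Psi(a)\le0$.
\end{lemma}

\begin{proof}
Put $\theta=1.184\,e^{-\Lambda}$, so that $0.53199<\theta<0.53202$. By~\eqref{eq:F12},
\[
 e^{-a}F_2(\Lambda-a)=0.957\,e^{-a}-\theta(1+\Lambda-a).
\]
Since $0.957-\ell(a/\Lambda)=0.533+0.3\,a$, it follows that
\[
 \Psi(a)=(0.957-1.8\,\theta)+\theta a-(1-e^{-a})(0.533+0.3\,a).
\]
The first bracket equals $F_2(\Lambda)$ and is negative. It remains to show that
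\begin{equation}\label{eq:chord}
 \theta\,g(a)\le0.533+0.3\,a,\qquad\text{where }g(a)=\frac a{1-e^{-a}}\text{ and }g(0)=1 .
\end{equation}
With $t=a/2$ we have $g(a)=t+t\coth t$, and
$(t\coth t)''=2(t\coth t-1)/\sinh^2t\ge0$. So $g$ is convex, and it is enough to
check~\eqref{eq:chord} at the two endpoints. At $a=0$ it says $\theta\le0.533$. At
$a=\Lambda$ the right side is $0.773$, and the left side is less than
$0.53202\cdot0.8/0.55066<0.77292$.
\end{proof}

\section{The finite computation}\label{sec:finite}

\subsection{The levels}

Table~\ref{tab:poisson} lists $p_k=e^{-9}9^k/k!$ and $s_k$. Each entry is within
$5\cdot10^{-5}$ of the true value, and all comparisons below have room for this error.

\begin{table}[htbp]
\centering\small
\begin{tabular}{c ccccccccc}
\toprule
$k$ & 0&1&2&3&4&5&6&7&8\\
\midrule
$p_k$ & .0001&.0011&.0050&.0150&.0337&.0607&.0911&.1171&.1318\\
$s_k$ & 1&.9999&.9988&.9938&.9788&.9450&.8843&.7932&.6761\\
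\midrule
$k$ & 9&10&11&12&13&14&15&16&\\
\midrule
$p_k$ & .1318&.1186&.0970&.0728&.0504&.0324&.0194&.0109&\\
$s_k$ & .5443&.4126&.2940&.1970&.1242&.0739&.0415&.0220&\\
\bottomrule
\end{tabular}
\caption{The Poisson law with mean $9$.}\label{tab:poisson}
\end{table}

\begin{proof}[Proof of Lemma~\ref{lem:levels}]
For $k<K$ we have $y_{k+1}-y_k=0.24\,p_k$, and $0.24\cdot0.132<w$. For $k\ge K$ the
difference is zero. This proves~\ref{lev:step}.

Put $\varphi_k=(h_k-h_{k+1})/p_k$. From~\eqref{eq:levels},
\[
 \varphi_k=0.424-0.24\,(s_k+s_{k+1})\quad(k<K),\qquad\varphi_k=y_K\quad(k\ge K).
\]
In both cases $\varphi_k\le y_k$, so~\ref{lev:marginal} and~\ref{lev:marker} both follow
from $\varphi_k\ge z_k$. The sequences $\varphi_k$ and $z_k=-0.227+0.032\min(k,K)$ are
nondecreasing. On each of the following ranges we may therefore compare the first
value of $\varphi$ with the last value of $z$.
\begin{center}
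\begin{tabular}{l ccccc}
\toprule
Range of $k$ & $0$--$5$ & $6$--$7$ & $8$--$11$ & $12$--$15$ & $\ge16$\\
\midrule
$\varphi_k$ is at least & $-0.056$ & $0.021$ & $0.131$ & $0.346$ & $0.418$\\
$z_k$ is at most & $-0.067$ & $-0.003$ & $0.125$ & $0.253$ & $0.285$\\
\bottomrule
\end{tabular}
\end{center}

For the mean, let $Q$ and $Q'$ be independent copies of $\min(M,K)$. Then
$y_M$ has the law of $\ell(s_Q)$, and by symmetry
\[
 \E s_Q=\Prb(Q'\ge Q)=\frac{1+\Prb(Q'=Q)}2 .
\]
Table~\ref{tab:poisson} gives $\Prb(Q'=Q)=\sum_{k=0}^{15}p_k^2+s_{16}^2<0.096$. Since
$\ell$ is affine and decreasing, $\E y_M\ge\ell(0.548)=0.29248$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The payoff.} Fix a rule. If the safe item is live, an agent who ranks it highest
holds the payoff to at most one. Otherwise use the priority order of
Section~\ref{sec:order}. Proposition~\ref{prop:trigger} and~\eqref{eq:reduction} bound
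the expected payoff, averaged over the labels, by $\E B+O(1/n)$. By
Lemmas~\ref{lem:combine} and~\ref{lem:scalar}, $\E B\le1$. Fix labels for which the
expected payoff is at most its average, and take the agent values given by
Lemma~\ref{lem:priority}. Since $Z$ was defined as the largest value of a best
response, the bound holds however ties are broken.

\emph{The benchmark.} Take the jackpot when it is positive, which contributes $u$.
Otherwise choose as follows.
\begin{itemize}
\item If no center is active, take the safe item, which is worth $1$.
\item If exactly one center is active and it has $k$ active gates, take the center,
 $\min(k,K)$ of these gates, and their marker. This is worth $1+y_k$.
\item If $k\ge2$ centers are active, take $\min(k,6)$ of them with a coupon. This is
 worth $c+u\min(k,6)$.
\end{itemize}
As $n\to\infty$, the number of active centers converges in law to $\Poi(\Lambda)$, and
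the number of active gates of a center to $\Poi(9)$. By~\eqref{eq:several} and
Lemma~\ref{lem:levels},
\[
 \liminf_{n\to\infty}V_n\ \ge\ 1+u+e^{-\Lambda}\bigl(\Lambda\,\E y_M+0.507\bigr)
 \ \ge\ 1.773+0.44932\cdot0.74092\ >\ 2.1059 .
\]

\emph{The ratio.} The constant $C$ does not depend on the rule. Hence there is one
finite $n$ with $(1+C/n)/V_n<1/2.1059<0.475$. On this instance, an agent-oblivious rule
is the same for all agent values, and so it earns less than $V_n/2.1059$ against the
agent constructed for it.
\end{proof}

\begingroup
\small

\endgroup

\end{document}
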